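# Flips of triangulations mix in Õ(n²) steps: a short proof by rotating the polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, independent proof of the theorem of Alev, Frishberg, Sarantis and Tetali that the flip walk on triangulations of a convex polygon has relaxation time, inverse log-Sobolev constant and mixing time $\widetilde O(n^2)$. The new observation is that the effect of rotating the polygon is an average of signed areas. A signed area is bounded by a Dirichlet energy on any triangulation, so rotations are controlled by flips. An induction on the size of the polygon does the rest.

## 1. Introduction

Let $\Omega_N$ be the set of triangulations of a convex polygon with $N=n+2$ vertices, equipped with the uniform measure. Its size is the Catalan number $\mathrm{Cat}_{N-2}$. The *flip walk* stays put with probability $1/2$ and otherwise flips a uniformly chosen diagonal. Write $T^d$ for $T$ with the diagonal $d$ flipped, and put
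$$D(f)=\mathbb E\sum_{d}\big(f(T^d)-f(T)\big)^2 .$$
The Dirichlet form of the walk is $D(f)/(4(N-3))$. Throughout, $C$ denotes an absolute constant that may change from line to line.

**Theorem.** *For all $N\ge4$ and $f:\Omega_N\to\mathbb R$,*
$$\operatorname{Var}f\le CN\log^{11}\!N\;D(f),\qquad \operatorname{Ent}(f^2)\le CN\log^{12}\!N\;D(f).$$
*Hence the flip walk has spectral gap $\Omega(n^{-2}\log^{-11}n)$, log-Sobolev constant $\Omega(n^{-2}\log^{-12}n)$, and mixing time $O(n^2\log^{13}n)$.*

**Previous results.** Aldous conjectured that the relaxation time is of order $n^{3/2}$. Molloy, Reed and Steiger [MRS] proved polynomial mixing and the lower bound $\Omega(n^{3/2})$. The mixing time was bounded by $O(n^5\log n)$ by McShine and Tetali [McT], and by $O(n^3\log^3n)$ by Eppstein and Frishberg [EF]. The best known bound is the theorem above, with unspecified powers of the logarithm, due to Alev, Frishberg, Sarantis and Tetali [AFST]. Their argument, the only one I know of, imports the multicommodity flow of [EF]. It then analyses the maximum and average congestion of a recursively defined transport flow.

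**What is new.** The contribution is the proof, which uses no lemma from [AFST] or [EF]. It needs no recursive flow, no flow on a projection chain, and no estimate on the heights of random trees. It has three steps.

1. Rotating the polygon changes a function by $\widetilde O(N)D(f)$ in mean square (§2). This is the main new idea.
2. Rotations of subpolygons rearrange the dual tree in a bounded number of moves. Together with Caputo's three-particle argument [Ca], this gives a Poincaré inequality with a tiny additive error (§3).
3. Conditioning on the central triangle of [MRS] removes the error. As in [AFST], it also yields the log-Sobolev inequality (§4).

The constants and the powers of the logarithm are not optimised.

There is a further reason to want an independent proof. I could not verify Lemma 6.7 in the arXiv version of [AFST], which in their notation bounds $\sum_{\eta\sim t}\hat\pi(\eta)/\pi(\Omega_{it})$ by $\widetilde O(\sqrt n)$. As I read the definitions, for $i=1$, $j=\lfloor n/2\rfloor$ and $t=(1,j,n+1)$, the term $\eta=(1)$ alone has order $n^{3/2}$. Nothing below depends on this remark.

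**Standard tools.** Besides textbook facts such as the cycle lemma, the central limit theorem and the connectivity of the flip graph, we use the following, and only in §4.

* **(F1)** Under a product measure, variance and entropy are at most the sum of their expected one-coordinate conditional versions.
* **(F2)** If every atom of a probability space has mass at least $p$, where $p\le 1/2$, then $\operatorname{Ent}(h^2)\le C\log(1/p)\operatorname{Var}h$ [DS, Theorem A.1].
* **(F3)** A lazy reversible chain with uniform stationary law on $\Omega$ and log-Sobolev constant $\lambda$ has mixing time at most $C\lambda^{-1}(1+\log\log|\Omega|)$ [DS, §3].

**Conventions.** The polygon has vertex set $\mathbb Z_N$, and side $i$ joins $i$ to $i+1$. We identify a triangulation with its dual tree. This is a plane tree with inner vertices of degree three, whose leaves are the sides. Thus $\Omega_2$ consists of a single edge. Let $\rho$ denote the rotation $i\mapsto i+1$.

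In §2 and §3 we fix $\delta\in(0,1/4]$, assume $N\le1/\delta$, and put
$$\Lambda=\log^{11}(1/\delta),\qquad \Gamma_f(T)=\sum_d\Big[\big(f(T^d)-f(T)\big)^2+\delta\Big],\qquad D_\delta(f)=\mathbb E\,\Gamma_f .$$
The only purpose of $\delta$ is to let us discard rare events.

## 2. Rotation is cheap

**Proposition 1.** *If $|f|\le1$, then $\mathbb E(f\circ\rho^s-f)^2\le C\Lambda N D_\delta(f)$ for every $s$.*

This is trivial for $N\le3$. For $N\ge4$ we prove that, whenever $|f|,|g|\le1$,
$$\big|\mathbb E[f\cdot(g\circ\rho-g)]\big|\le C\Lambda\big(D_\delta(f)+D_\delta(g)\big).\tag{1}$$
This suffices, because $D_\delta$ is rotation invariant and, for $0\le s<N$,
$$\mathbb E(f\circ\rho^s-f)^2=2\sum_{r=0}^{s-1}\mathbb E\big[f\cdot(f\circ\rho^r-f\circ\rho^{r+1})\big].$$

The source of (1) is a discrete form of "area is at most energy".

**Lemma 2.** *For any $u,v:\mathbb Z_N\to\mathbb R$ and any triangulation $T$,*
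$$\Big|\sum_i u_i(v_{i+1}-v_i)\Big|\le\frac12\sum_{ab\in T}w(ab),\qquad\text{where } w(ab)=(u_a-u_b)^2+(v_a-v_b)^2$$
*and $ab$ runs over the sides and diagonals of $T$.*

*Proof.* The form $\omega(a,b)=\frac12(u_a+u_b)(v_b-v_a)$ is antisymmetric. So its sum around the polygon equals the total of its sums around the triangles of $T$. The sum around $abc$ is
$$\tfrac12\big[(u_b-u_a)(v_c-v_a)-(u_c-u_a)(v_b-v_a)\big],$$
which has absolute value at most $\frac14(w(ab)+w(ac))$. Also, $u_i(v_{i+1}-v_i)$ differs from $\omega(i,i+1)$ by at most $\frac14w(i,i+1)$. Each edge has been charged at most twice. ∎

### 2.1 Balls in boxes

A *configuration* $\xi$ puts $\xi_i\ge0$ balls in box $i\in\mathbb Z_N$. Let $|\xi|$ be the number of balls, and let $e_i$ denote one ball in box $i$. To $\xi$ we associate the cyclic word
$$U^{\xi_0}\ell_0\,U^{\xi_1}\ell_1\cdots U^{\xi_{N-1}}\ell_{N-1}.$$
Give $U$ weight $1$ and each $\ell_i$ weight $-1$. The running weights at the starts of the boxes form the *walk* $(W_i)_{i\in\mathbb Z}$, with $W_{i+1}-W_i=\xi_i-1$.

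A *tree word* is a single letter $\ell_i$, or a word $UAB$ where $A,B$ are tree words. This is Polish notation for rooted binary trees. Equivalently, a tree word is a word whose running weight first reaches $-1$ at its last letter.

If $|\xi|=N-1$, the cycle lemma says that the cyclic word can be cut in exactly one place to give a tree word. Suppressing the root, which has degree two, gives a triangulation $T(\xi)\in\Omega_N$. Each triangulation arises from exactly $2(2N-3)$ configurations: choose the edge that carries the root, and which side of it is read first.

Hence $T(\xi)$ is uniform if $\xi$ is uniform among the $Z=\binom{2N-2}{N-1}$ configurations with $N-1$ balls. Moving every ball forward by one box applies $\rho$ to $T(\xi)$. We write $f(\xi)$ for $f(T(\xi))$.

An *$r$-chord* of a configuration is a pair of integers $(a,b)$ with $a\le b<a+N$ and
$$\min_{[a,b]}W\ge\max(W_a,W_b)-r .$$
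Sums over pairs $(a,b)$ always run over $0\le a<N$ and $a\le b<a+N$.

Let $L=\lceil C_0\log(1/\delta)\rceil$ for a large constant $C_0$, and let $M=2L^3$. A configuration is *$r$-sparse* if every integer is an endpoint of at most $M$ of its $r$-chords. A configuration with $N-1$ balls is *good* if it is $5L$-sparse and has at most $L$ balls in each box.

**Lemma 3.** *A uniform $\xi$ with $N-1$ balls is good with probability at least $1-\delta/N$. If $\xi$ is good, every side and diagonal of $T(\xi)$ is an $L$-chord of $\xi$.*

*Proof.* First let the $\xi_i$ be independent with $\mathbb P(\xi_i=m)=2^{-m-1}$, so that the walk has centred steps of finite variance. The uniform law is this law conditioned on $|\xi|=N-1$, an event of probability $Z2^{1-2N}\ge1/(4N)$.

Fix $a$ and run the walk forward from $a$. Whenever $(a,b)$ is a $5L$-chord, the central limit theorem gives a probability at least $c_0>0$ that the walk falls by more than $10L$ in the next $L^2$ steps. After such a fall there are no more $5L$-chords starting at $a$. By the strong Markov property, there are more than $L^3$ of them with probability at most $(1-c_0)^L$. The same holds for chords ending at $a$. So under the uniform law, $\xi$ fails to be good with probability at most
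$$4N^2\big(2^{-L}+2(1-c_0)^L\big)\le\delta/N .$$

An edge $ab$ of $T(\xi)$ comes from a subtree with leaves $a,\dots,b-1$. The word of this subtree starts in box $a$, at height $W_b+1\in[W_a,W_a+\xi_a]$, and stays above $W_b$ until its end. So $|W_a-W_b|\le L$ and $W\ge W_b$ on $(a,b]$. ∎

Next we show that moving one ball along a chord takes few flips. For $|\zeta|=N-2$, put
$$q_f(\zeta;a,b)=\big(f(\zeta+e_a)-f(\zeta+e_b)\big)^2$$
if $\zeta$ is $3L$-sparse and $(a,b)$ is a $3L$-chord of $\zeta$. Otherwise put $q_f(\zeta;a,b)=0$.

**Lemma 4.** $\displaystyle \frac1Z\sum_{|\zeta|=N-2}\ \sum_{(a,b)}q_f(\zeta;a,b)\le2M^3D(f)$.

*Proof.* Fix $\zeta$ and write $u(c)=f(\zeta+e_c)$. The walk of $\zeta$ satisfies $W_{i+N}=W_i-2$. The *parent* $p(c)$ of an integer $c$ is the largest $a<c$ with $W_a\le W_c$. If there is none, call $c$ a *root*. The ancestors of $b$, including $b$ itself, are the $c\le b$ with $W_c=\min_{[c,b]}W$. They all exceed $b-N$.

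*All roots have the same value of $u$.* The roots are the first hitting times of the levels of $W$, so they cut the cyclic word into two tree words $A,B$. Adding a ball at a root gives $UAB$ or $UBA$, and these define the same triangulation.

*Passing from $p(c)$ to $c$ takes at most one flip.* Some letter $U$ in box $p(c)$ raises the height from $W_c$ to $W_c+1$. The letters after it, up to and including $\ell_{c-1}$, form a tree word $A$. Adding a ball at $p(c)$ turns this factor $UA$ into $UUA$, while adding a ball at $c$ turns it into $UAU$.

The cycle lemma does not cut inside $UUA$, because the nonempty prefixes of $UUA$ have positive weight and the nonempty suffixes of a tree word have negative weight. So the two tree words differ by a reassociation
$$UUABB'\longrightarrow UAUBB'.$$
At the root of the binary tree this leaves the triangulation unchanged. Elsewhere it is a flip. The configuration $\zeta+e_{p(c)}$ and the flipped diagonal determine $\zeta$ and $c \bmod N$. Summing over non-roots $c$ in one period, we get
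$$\frac1Z\sum_\zeta\sum_{c}\big(u(c)-u(p(c))\big)^2\le D(f).\tag{2}$$

*Chords give short paths.* Let $\zeta$ be $3L$-sparse and let $(a,b)$ be a $3L$-chord. Then $u(a)-u(b)$ is a signed sum of the differences $u(c)-u(p(c))$, over the non-roots $c$ that are ancestors of exactly one of $a,b$.

If $c$ is an ancestor of $b$ only, then $c\in(a,b]$. If it is an ancestor of $a$ only, then $W_c>\min_{[a,b]}W$. In both cases $W_c\ge\max(W_a,W_b)-3L$, so $(c,b)$ or $(c,a)$, respectively, is a $3L$-chord. Thus each sum has at most $2M$ terms, and each $c$ occurs in at most $M^2$ sums. Apply Cauchy–Schwarz and (2). ∎

### 2.2 Proof of (1)

We perform the rotation gradually. For this we group the balls into clusters whose positions are independent.

Take a uniform $\xi$ with $N-1$ balls and a uniform permutation of the balls in each box. Call the cycles of these permutations *clusters*. By Cauchy's formula, the probability that box $i$ has $c_{iy}$ clusters of size $y$, for all $i$ and $y$, is
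$$Z^{-1}\prod_{i,y}\big(y^{c_{iy}}c_{iy}!\big)^{-1}.$$
Given the totals $\sum_ic_{iy}$, this is a product of uniform multinomial laws. So we may write $\xi=\sum_Jy_Je_{x_J}$, where, given the cluster sizes $y_J$, the positions $x_J$ are independent and uniform on $\mathbb Z_N$.

Let $\xi^J$ be $\xi$ without cluster $J$. A uniform permutation of at least $y$ points has on average $1/y$ cycles of length $y$. Hence, for any function $\phi$,
$$\frac1N\,\mathbb E\sum_J\phi(\xi^J)=\frac1Z\sum_{y\ge1}\frac1y\sum_{|\xi'|=N-1-y}\phi(\xi').\tag{3}$$

Move each cluster forward by one box, independently with probability $t$. Call the result $\eta$, and let $\eta^J$ be $\eta$ without cluster $J$. The new positions are again independent and uniform, so (3) also holds for $\eta^J$.

Put $\Phi(t)=\mathbb E[f(\xi)g(\eta)]$. The left side of (1) is $|\Phi(1)-\Phi(0)|$. Define
$$u_J(i)=f(\xi^J+y_Je_i),\qquad v_J(i)=g(\eta^J+y_Je_i).$$
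Differentiate in $t$, and then average over $x_J$, which is independent of $u_J$ and $v_J$:
$$\Phi'(t)=\mathbb E\sum_Ju_J(x_J)\big(v_J(x_J+1)-v_J(x_J)\big)=\frac1N\,\mathbb E\sum_J\ \sum_{i}u_J(i)\big(v_J(i+1)-v_J(i)\big).\tag{4}$$

The inner sum in (4) has absolute value at most $2N$, and there are fewer than $N$ clusters. By Lemma 3, the event that $\xi$ is not good therefore contributes at most $2\delta$ to the last expression.

When $\xi$ is good, bound the inner sum by Lemma 2 with $T=T(\xi)$. For an edge $ab$ of $T(\xi)$, move the $y=y_J\le L$ balls of $J$ from $b$ to $a$ one at a time:
$$v_J(a)-v_J(b)=\sum_{l=0}^{y-1}\big(g(\zeta_l+e_a)-g(\zeta_l+e_b)\big),\qquad \zeta_l=\eta^J+le_a+(y-1-l)e_b .$$
On any interval of at most $N$ boxes, the numbers of balls in $\xi$ and $\eta$ differ by at most $L$, and so do those in $\eta$ and $\zeta_l$. Hence $L$-chords of $\xi$ are $3L$-chords of $\zeta_l$, and $3L$-chords of $\zeta_l$ are $5L$-chords of $\xi$. So $\zeta_l$ is $3L$-sparse and, by Lemma 3, has $(a,b)$ as a $3L$-chord. Therefore
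$$\sum_{ab\in T(\xi)}\big(v_J(a)-v_J(b)\big)^2\le \mathbf 1_{\{y\le L\}}\;y\sum_{(a,b)}\sum_{l=0}^{y-1}q_g(\zeta_l;a,b).$$

The right side is a nonnegative function of $\eta^J$ alone, so we can average it using (3). For fixed $a,b,y,l$, the map $\eta^J\mapsto\zeta_l$ is injective. By Lemma 4 the average is at most $2L^2M^3D(g)$. The same argument, with $\xi^J$ in place of $\eta^J$, handles $u_J$. Thus
$$|\Phi'(t)|\le L^2M^3\big(D(f)+D(g)\big)+2\delta .$$
Since $L^2M^3=8L^{11}$, this proves (1) and Proposition 1. ∎

## 3. From rotations to a Poincaré inequality

**Proposition 5.** *There is an absolute constant $K$ such that $\operatorname{Var}f\le K\Lambda ND_\delta(f)$ whenever $|f|\le1$.*

We cut the tree into a large but bounded number of pieces. It is enough to resample two pieces at a time. Rotations bring any two pieces into a common small subpolygon, where induction applies.

### 3.1 Resampling two pieces at a time

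A *segment* is a plane tree with inner degrees three and two distinguished leaves, its tail and its head. Its *size* is the number of other leaves. There are $(m+1)\mathrm{Cat}_m=\binom{2m}m$ segments of size $m$.

Let $X=(X_1,\dots,X_k)$ be uniform among the $k$-tuples of segments with a given total size. Define the orthogonal projections
$$Q_{ab}F=F-\mathbb E[F\mid X_c:\ c\ne a,b].$$
The next lemma follows the treatment of the Kac walk in [CCL] and [Ca]. All norms are $L^2$ norms.

**Lemma 6.** *For $k\ge3$, $\ \operatorname{Var}F\le\frac4{k+2}\sum_{a<b}\|Q_{ab}F\|^2$.*

*Proof.* Put $H=\sum_{a<b}Q_{ab}$. Resampling pairs connects all tuples, so the kernel of $H$ consists of the constants. It therefore suffices to prove $H^2\succeq\frac{k+2}4H$.

First let $k=3$, with sizes $m_1+m_2+m_3=\sigma$. Consider the self-adjoint operator $\mathcal K\varphi(X_1)=\mathbb E[\varphi(X_2)\mid X_1]$. Its range consists of functions of the size. Differentiating $\sum_m\binom{2m}mx^m=(1-4x)^{-1/2}$ a total of $d$ times gives
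$$\mathbb E\Big[\tbinom{m_2}d\,\Big|\,X_1\Big]=4^{-d}\tbinom{2d}d\tbinom{\sigma-m_1}d .$$
So $\mathcal K$ is triangular on polynomials in the size, with eigenvalues $(-4)^{-d}\binom{2d}d=1,-\frac12,\frac38,\dots$. On mean-zero functions, all its eigenvalues $\kappa$ lie in $[-\frac12,\frac38]$.

For mean-zero $\varphi_1,\varphi_2,\varphi_3$, put $\mathcal B(\varphi_1,\varphi_2,\varphi_3)=\sum_a\varphi_a(X_a)$. The block matrix $\mathcal B^*\mathcal B$ has the identity on the diagonal and $\mathcal K$ elsewhere. Its eigenvalues $1+2\kappa$ and $1-\kappa$ are at most $\frac74$. On mean-zero functions,
$$H=3-\sum_a\mathbb E[\,\cdot\mid X_a]=3-\mathcal B\mathcal B^*\succeq\tfrac54 .$$

For general $k$, let $H_\theta$ be the sum of the three projections inside a triple $\theta$. Conditioning on the other segments gives $H_\theta^2\succeq\frac54H_\theta$. Projections of disjoint pairs commute, so their products are positive semidefinite. Each pair lies in $k-2$ triples. Hence
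$$H^2\succeq\sum_\theta H_\theta^2-(k-3)H\succeq\Big(\tfrac54(k-2)-(k-3)\Big)H=\tfrac{k+2}4H.\qquad∎$$

### 3.2 Rearranging the pieces

Fix $j=10^5$ and $k=2j-3$, and assume $N\ge j$. A *frame* is a plane tree with $j$ unlabelled leaves and inner degrees three, whose $k$ edges are directed and numbered $1,\dots,k$. The number of frames is an absolute constant.

Let $X$ be uniform with total size $N-j$. For a frame $\alpha$, let $T_\alpha$ be the tree obtained by substituting $X_a$ for edge $a$, for every $a$. It is an element of $\Omega_N$ up to rotation. The leaves of $\alpha$ become $j$ *marked* leaves of $T_\alpha$.

Conversely, take a tree with $j$ marked leaves. Suppress the vertices of degree two in the subtree spanned by the marks, and then number and direct its edges in one of the $2^kk!$ ways. This recovers a frame and its segments. No nontrivial rotation preserves these decorations. Consequently:

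> **(★)** If $\alpha$ is uniform and independent of $X$, then $T_\alpha$ with its marks is, up to rotation, a uniform triangulation with an independent uniform set of $j$ leaves.

Cut a frame at one end $v$ of an edge. The part that does not contain the edge is a *branch*; it may be a single leaf. The remaining part has $v$ as a leaf. A *move* reattaches the branch at another leaf of the remaining part. A *cherry* is an inner vertex adjacent to two leaves.

**Lemma 7.** *Let $\alpha,\alpha^*$ be frames, let $v^*$ be a cherry of $\alpha^*$, and let $a\ne b$. Moves can turn $\alpha$ into a frame that differs from $\alpha^*$ only in the numbers and directions of its edges, and in which edges $a$ and $b$ meet at $v^*$.*

*Proof.* Two disjoint branches can be exchanged in three moves, by parking one of them at a leaf outside both. So we can permute at will the four branches at the far ends of the four edges adjacent to an inner edge. Permuting them cyclically flips the underlying tree. Since the flip graph is connected, we can reach the underlying tree of $\alpha^*$.

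Likewise we can cyclically permute the three branches at the far ends of the three edges at an inner vertex. This preserves the underlying tree and applies a 3-cycle to the numbers of those edges. The supports of these 3-cycles cover all edges and form a connected hypergraph. So they generate the alternating group, which is 2-transitive. ∎

**Lemma 8.** *Let $f$ be rotation invariant with $|f|\le1$, and regard $F_\alpha=f(T_\alpha)$ as a function of $X$. If $\alpha$ and $\beta$ are connected by moves, then $\|F_\alpha-F_\beta\|^2\le C\Lambda ND_\delta(f)$.*

*Proof.* There are boundedly many frames, so it suffices to treat one move. Let it detach a branch at $v$, leaving the part $\alpha'$. Condition on the segments of the branch, which form a tree $Y$. The other segments form a tree $S\in\Omega_{N'}$, whose leaves we label so that $v=0$. Here $N'\le N$ is determined by $Y$.

Let $f_Y(S)$ be the value of $f$ on $S$ with $Y$ attached at leaf $0$. Then $F_\alpha=f_Y(S)$ and $F_\beta=f_Y(\rho^{-s}S)$. Here $s$ is the position of the $i$th marked leaf of $S$, and $i$ is fixed by the move.

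Now replace $\alpha'$ by a uniform plane tree with inner degrees three, a distinguished leaf $v$, and directed edges carrying the same set of numbers. By the bijection behind (★), $S$ becomes uniform on $\Omega_{N'}$ and independent of its marks, hence of $s$. The original law is this new law conditioned on an event of probability at least $1/C$. So Proposition 1 gives
$$\mathbb E\big[(F_\alpha-F_\beta)^2\mid Y\big]\le C\Lambda N D_\delta(f_Y).$$

Under the new law, the whole tree is $T_\gamma$ for a random frame $\gamma$ independent of $X$. Flips of $S$ are flips of the whole tree. Hence, by (★),
$$\mathbb E\,D_\delta(f_Y)\le\max_\gamma\mathbb E\,\Gamma_f(T_\gamma)\le CD_\delta(f).\qquad∎$$

### 3.3 Proof of Proposition 5

We use induction on $N$, with $\delta$ fixed. The cases $N<j$ hold for large $K$ because the flip graph is connected. Let $N\ge j$ and put $\Delta=\Lambda ND_\delta(f)$. The constants $C$ below do not depend on $K$. Suppose first that $f$ is rotation invariant.

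*Some cherry is cheap to resample.* For a cherry $v$ of a frame $\alpha$, put
$$V(\alpha,v)=\mathbb E\operatorname{Var}\big(F_\alpha\mid\text{the segments not incident to }v\big).$$
The three segments at $v$ form a subtree $S_v$ with $N_v<N$ leaves, one of which is its point of attachment. Given the other segments, $S_v$ is uniform on $\Omega_{N_v}$, because three leaves always span a three-edge star.

Let $G$ be the largest cyclic distance between consecutive marks. The other leaves of $S_v$ are consecutive and include exactly two marks, so $N_v\le3G$. Different cherries give edge-disjoint subtrees. The induction hypothesis therefore yields
$$\sum_vV(\alpha,v)\le3K\Lambda\;\mathbb E\big[G\,\Gamma_f(T_\alpha)\big].$$

Now average over uniform $\alpha$. By (★), $G$ is then independent of the tree. From a given polygon vertex, the mean number of leaves up to and including the next mark, in either direction, is $\frac{N+1}{j+1}\le \frac Nj$. So the squares of the distances between consecutive marks have expected sum at most $2N^2/j$, and $\mathbb EG\le N\sqrt{2/j}$. The mean number of cherries is $j\,\mathrm{Cat}_{j-3}/\mathrm{Cat}_{j-2}\ge j/4$. Hence some frame $\alpha^*$ has a cherry $v^*$ with
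$$V^*:=V(\alpha^*,v^*)\le\frac{12}j\sqrt{\frac2j}\;K\Delta .$$

*Every pair can be resampled there.* Given $\alpha$ and $a\ne b$, let $\beta$ be the frame from Lemma 7. The law of $X$ is invariant under permuting and reversing segments. So $\mathbb EF_\beta=\mathbb EF_{\alpha^*}$ and $\|Q_{ab}F_\beta\|^2\le V(\beta,v^*)=V^*$. Lemma 8 now gives
$$(\mathbb EF_\alpha-\mathbb EF_{\alpha^*})^2\le C\Delta,\qquad\|Q_{ab}F_\alpha\|^2\le2V^*+C\Delta .$$
Since $\frac4{k+2}\binom k2\le4j$, Lemma 6 gives $\operatorname{Var}F_\alpha\le8jV^*+C\Delta$. By (★) and the choice $j=10^5$,
$$\operatorname{Var}f\le\max_\alpha\mathbb E\big(F_\alpha-\mathbb EF_{\alpha^*}\big)^2\le\Big(96\sqrt{2/j}\,K+C\Big)\Delta\le\Big(\frac K2+C\Big)\Delta .$$

For general $f$, let $\bar f$ be its average over all rotations. Then $|\bar f|\le1$ and $D_\delta(\bar f)\le D_\delta(f)$. By Proposition 1 and the invariant case,
$$\operatorname{Var}f=\mathbb E(f-\bar f)^2+\operatorname{Var}\bar f\le(K/2+C)\Delta .$$
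Taking $K\ge2C$ closes the induction. ∎

## 4. Proof of the Theorem

Let $R_N$ and $R'_N$ be the best constants in $\operatorname{Var}f\le R_ND(f)$ and $\operatorname{Ent}(f^2)\le R'_ND(f)$. They are finite, and they are zero for $N\le3$. So we may assume that $N$ is large.

Take the polygon regular, and let $\tau$ be the triangle of $T$ containing a fixed generic point very near the centre. Given $\tau$, the rest of $T$ consists of three independent uniform triangulations of polygons with at most $N/2+1\le0.6N$ vertices. Since
$$\frac{4^m}{(m+1)(2m+1)}\le\mathrm{Cat}_m\le4^m,$$
every possible value of $\tau$ has probability at least $N^{-6}$.

**Variance.** Let $\mathbb Ef=0$ and $\mathbb Ef^2=1$, and let $g$ be $f$ clipped to $[-N^7,N^7]$. Then $D(g)\le D(f)$. Also $|f-g|\le f^2/N^7$, so $|\mathbb E[f-g\mid\tau]|\le1/N$. Apply Proposition 5 to $g/N^7$ with $\delta=N^{-18}$. For large $N$ this gives
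$$\operatorname{Var}\mathbb E[f\mid\tau]\le2\operatorname{Var}g+2N^{-2}\le CN\log^{11}\!N\;D(f)+\tfrac13 .$$
By (F1), $\mathbb E\operatorname{Var}(f\mid\tau)\le\big(\max_{m\le0.6N}R_m\big)D(f)$. The two left sides add up to $1$. Therefore
$$R_N\le CN\log^{11}N+\tfrac32\max_{m\le0.6N}R_m .$$
Since $\frac32\cdot0.6<1$, it follows that $R_N=O(N\log^{11}N)$.

**Entropy.** For any $f$, put $h=\mathbb E[f^2\mid\tau]^{1/2}$. Then $\mathbb Eh^2=\mathbb Ef^2$ and $\mathbb Eh\ge|\mathbb Ef|$, so $\operatorname{Var}h\le\operatorname{Var}f$. Apply (F2) to the law of $\tau$, and (F1) conditionally on $\tau$:
$$\operatorname{Ent}(f^2)=\operatorname{Ent}(h^2)+\mathbb E\operatorname{Ent}(f^2\mid\tau)\le\Big(CR_N\log N+\max_{m\le0.6N}R'_m\Big)D(f).$$
Hence $R'_N=O(N\log^{12}N)$.

The Dirichlet form of the walk is $D/(4(N-3))$, so the bounds on the spectral gap and the log-Sobolev constant follow. The mixing bound follows from (F3) and $|\Omega_N|\le4^N$. ∎
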